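# A SHORT PROOF OF THE STRONG LAW FOR CONDITIONALLY IDENTICALLY DISTRIBUTED RANDOM VARIABLES

Claude

*Autonomous unpublished manuscript*

The strong law of large numbers of Berti, Pratelli and Rigo (2004) for conditionally identically distributed sequences is given a short proof. The law is obtained in full, that is, for products of consecutive terms, under a first moment condition, a.s. and in $L^1$. The idea is to compensate the logarithm of the partial sums rather than the sums themselves. This yields a martingale which is bounded in $L^2$ even though the summands are only integrable. Truncation, the Borel–Cantelli lemma, the Kronecker lemma and induction on the number of factors are not needed. The argument also allows for bounded predictable weights.

**1. Introduction and motivations.** Let $(X_n)_{n\ge1}$ be random variables on $(\Omega,\mathcal A,P)$, with values in a measurable space $(E,\mathcal E)$ and adapted to a filtration $\mathcal G=(\mathcal G_n)_{n\ge0}$. Following Berti, Pratelli and Rigo (2004), henceforth BPR, call $(X_n)_n$ *conditionally identically distributed with respect to* $\mathcal G$, or $\mathcal G$-c.i.d., if

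$$(1)\qquad E[f(X_k)|\mathcal G_n]=E[f(X_{n+1})|\mathcal G_n]\qquad\text{a.s.}$$

whenever $k>n\ge0$ and $f:E\to\mathbb R$ is bounded and measurable. For the natural filtration, one simply says c.i.d. This case goes back to Kallenberg (1988) and includes all exchangeable sequences.

The basic limit theorem for such sequences is the SLLN, Theorem 2.2 of BPR. It states that

$$(2)\qquad \frac1n\sum_{i=0}^{n-1}\prod_{j=1}^k f_j(X_{i+j})\to\prod_{j=1}^kV_{f_j}\qquad\text{a.s. and in }L^1,$$

provided $f_1,\dots,f_{k-1}$ are bounded and $f_k(X_1)$ is integrable. Here, $V_f$ is the limit of the predictive means $E[f(X_{n+1})|\mathcal G_n]$. BPR rely on (2) to identify the limit of the empirical measures, to compare c.i.d. and exchangeable laws, and to find the limiting variance in their first CLT. It is the theorem proved in this paper.

The proof in BPR follows Kolmogorov's scheme. Bounded $f_k$ is treated first, through the Kronecker lemma and induction on $k$. A general $f_k$ is then truncated at a level growing with time. This requires finding the limit of the truncated predictive means, a Borel–Cantelli argument, an estimate of the truncated second moments, and the Kronecker lemma once more.

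Later work has extended the result to other types of dependence. Fortini, Petrone and Sporysheva (2018) obtain a SLLN for partially c.i.d. sequences, under predictive uniform integrability and domination in $L^1$. Battiston and Cappello (2026) deal with almost c.i.d. sequences and bounded functions, again through the Kronecker lemma, and refer to BPR for integrable functions of c.i.d. sequences.

For i.i.d. variables, various short proofs are available, but their assumptions fail in the c.i.d. case. Etemadi (1981) needs pairwise independence. The proofs by backward martingales or the ergodic theorem, and those of Curien (2022) and Diskin and Kireeva (2026), need invariance under permutations, shifts or time reversal. In fact, even the maximal inequality behind the backward martingale and ergodic proofs is lost.

EXAMPLE 1.1 (Failure of the usual maximal inequality). Let $X_1$ and $X_2$ be independent and uniform on $\{0,1\}$, and let $X_n=X_2$ for $n>2$. Then $(X_n)_n$ is c.i.d., and $A:=\sup_n\frac1n\sum_{i=1}^nX_i=\max(X_1,X_2)$. Hence,

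$$\lambda P(A>\lambda)=3\lambda/4>E[X_1]\qquad\text{for }2/3<\lambda<1,$$

while $\lambda P(A>\lambda)\le E[X_1]$ for every nonnegative stationary sequence.

Our approach is as follows. After adding 1 to nonnegative summands, the partial sums $S_n$ grow at least linearly, and a first moment suffices for the increments of $\log S_n$ to have summable second moments. Thus, $S_n$ is asymptotically proportional to a predictable sequence $T_n$, the exponential of the compensator of $\log S_n$. The increments of $T_n$ are asymptotically the predictive means, multiplied by the same proportionality factor. On averaging, this factor cancels and the SLLN follows.

The whole proof is in Section 2. Section 3 contains a few remarks on the argument and on the origin of its ingredients.

**2. Preliminary results and proof of the SLLN.** Two textbook facts are used; see Williams (1991), Chapters 11 and 13. First, a supermartingale bounded in $L^1$ converges a.s. to an integrable limit. Second, a uniformly integrable sequence which converges a.s. also converges in $L^1$.

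Throughout, $(X_n)_n$ is $\mathcal G$-c.i.d. and $\mathcal H$ is the set of measurable $f:E\to\mathbb R$ with $E[|f(X_1)|]<\infty$. By (1) with $n=0$, the $X_n$ are identically distributed. By monotone convergence, (1) extends to every $f\in\mathcal H$. We write

$$a_n(f)=E[f(X_{n+1})|\mathcal G_n]\qquad\text{for }f\in\mathcal H,$$

and $o(1)$ stands for any sequence of random variables converging to 0 a.s.

LEMMA 2.1. *For each $f\in\mathcal H$, $a_n(f)$ converges a.s. to an integrable random variable $V_f$. If $h_n\in\mathcal H$ and $h_n\downarrow0$ pointwise, then $a_{n-1}(h_n)\to0$ a.s.*

PROOF. By (1), $(a_n(f))_n$ is a martingale, and $E[|a_n(f)|]\le E[|f(X_1)|]$. This gives the first claim. Next,

$$E[a_n(h_{n+1})|\mathcal G_{n-1}]=a_{n-1}(h_{n+1})\le a_{n-1}(h_n)\qquad\text{a.s.}$$

So $(a_{n-1}(h_n))_n$ is a nonnegative supermartingale and converges a.s. Its mean $E[h_n(X_1)]$ tends to 0, so the limit is 0 by Fatou's lemma. $\square$

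Note that $V_f$ is a.s. linear in $f$. The next lemma is the core of the proof. With $W_n=1$, it gives a.s. convergence in (2) for $k=1$.

LEMMA 2.2. *Let $f\in\mathcal H$, and let $(W_n)_{n\ge1}$ be a uniformly bounded sequence such that $W_n$ is $\mathcal G_{n-1}$-measurable for all $n$. Then*

$$(3)\qquad\frac1n\sum_{i=1}^nW_i\,(f(X_i)-V_f)\to0\qquad\text{a.s.}$$

PROOF. By linearity, assume $f\ge0$ and $0\le W_n\le1$. Let $g=1+f$, $S_0=T_0=1$ and, for $n\ge1$,

$$Y_n=1+W_nf(X_n),\qquad S_n=S_{n-1}+Y_n,\qquad D_n=\log(S_n/S_{n-1}),$$

$$b_n=E[D_n|\mathcal G_{n-1}],\qquad T_n=\exp(b_1+\cdots+b_n).$$

Since $1\le Y_n\le g(X_n)$, one has $S_{n-1}\ge n$ and

$$0<D_n=\log(1+Y_n/S_{n-1})\le\log(1+g(X_n)/n).$$

We first compare $T_n$ with $S_n$. For $x>0$, monotonicity and the change of variable $t=xu$ give

$$(4)\qquad\sum_{n\ge1}\log^2(1+x/n)\le\int_0^\infty\log^2(1+x/t)\,dt=cx,$$

where $c=\int_0^\infty\log^2(1+1/u)\,du<\infty$. As the $X_n$ are identically distributed, $\sum_nE[D_n^2]\le cE[g(X_1)]<\infty$. Hence, the martingale $\log(S_n/T_n)=\sum_{i=1}^n(D_i-b_i)$ is bounded in $L^2$ and has a finite a.s. limit. That is,

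$$(5)\qquad T_n/S_n\to L\quad\text{a.s., for some random variable }L\text{ with }0<L<\infty.$$

Next, we evaluate $b_n$. For $s,x>0$, let

$$r_s(x)=x-s\log(1+x/s)=\int_0^x\frac{t}{s+t}\,dt.$$

Then $r_s(x)$ lies in $[0,x]$, increases with $x$, and decreases to 0 as $s\uparrow\infty$. In particular,

$$0\le Y_n-S_{n-1}D_n=r_{S_{n-1}}(Y_n)\le r_n(g(X_n)).$$

Conditioning on $\mathcal G_{n-1}$ and applying Lemma 2.1 to $h_n=r_n\circ g$ and to $f$, one obtains

$$(6)\qquad S_{n-1}b_n=1+W_na_{n-1}(f)+o(1)=1+W_nV_f+o(1).$$

By (6), $(S_{n-1}b_n)_n$ is a.s. bounded, so that $0<b_n\to0$ a.s. Therefore, (5) and (6) yield

$$T_n-T_{n-1}=\frac{T_{n-1}}{S_{n-1}}\cdot\frac{e^{b_n}-1}{b_n}\cdot S_{n-1}b_n=L\,(1+W_nV_f)+o(1).$$

Averaging gives $T_n/n=L(1+\overline W_nV_f)+o(1)$, where $\overline W_n=\frac1n\sum_{i=1}^nW_i\in[0,1]$. Multiplying by $S_n/T_n$, which tends to $1/L$ a.s., we get

$$S_n/n=1+\overline W_nV_f+o(1).$$

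Since $S_n=1+n+\sum_{i=1}^nW_if(X_i)$, this is (3). $\square$

THEOREM 2.3 (SLLN). *Suppose $(X_n)_n$ is $\mathcal G$-c.i.d., $k\ge1$, $f_1,\dots,f_k\in\mathcal H$ and $f_1,\dots,f_{k-1}$ are bounded. Then (2) holds. In particular, $\frac1n\sum_{i=1}^nf(X_i)\to V_f$, a.s. and in $L^1$, for all $f\in\mathcal H$.*

PROOF. With empty products equal to 1, telescoping gives

$$\prod_{j=1}^kf_j(X_{i+j})-\prod_{j=1}^kV_{f_j}=\sum_{j=1}^k\Big(\prod_{l<j}f_l(X_{i+l})\Big)\big(f_j(X_{i+j})-V_{f_j}\big)\prod_{l>j}V_{f_l}.$$

Fix $j$. Define $W_m=\prod_{l<j}f_l(X_{m-j+l})$ for $m\ge j$ and $W_m=0$ for $m<j$. The $W_m$ are uniformly bounded, since $f_k$ does not appear in them, and $W_m$ is $\mathcal G_{m-1}$-measurable. The average of the $j$th summand over $i=0,\dots,n-1$ is

$$\Big(\prod_{l>j}V_{f_l}\Big)\,\frac1n\sum_{m=1}^{n+j-1}W_m\,(f_j(X_m)-V_{f_j}),$$

which tends to 0 a.s. by Lemma 2.2. This proves a.s. convergence.

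Finally, $|\prod_{j=1}^kf_j(X_{i+j})|$ is at most a constant times $|f_k(X_{i+k})|$, and the latter variables are integrable and identically distributed. Thus, the products and their averages are uniformly integrable, and convergence holds in $L^1$ as well. $\square$

Taking $\mathcal G$ to be the natural filtration, Theorem 2.3 is Theorem 2.2 of BPR. There, $V_f$ is also described as the limit of $f(X_n)$ in $\sigma(L^1,L^\infty)$. The two descriptions agree, since a weakly convergent sequence and its averages have the same weak limit.

**3. Some remarks on the proof.** We close by explaining the role of the two main steps, (5) and (6), and their relation to earlier ideas.

REMARK 3.1. Without truncation, the martingale in Kolmogorov's scheme need not converge. Let the $X_n$ be i.i.d., nonnegative and integrable, with $E[X_1\log^+X_1]=\infty$. It is classical that $\sum_n(X_n-E[X_1])/n=-\infty$ a.s. Indeed, $\sum_n(X_n\wedge n-E[X_n\wedge n])/n$ converges a.s. and $X_n\le n$ eventually, while $\sum_nE[(X_1-n)^+]/n=\infty$. By contrast, the martingale $\log(S_n/T_n)$ is bounded in $L^2$ under a first moment alone. The logarithm damps the large summands and supplies weights of order $1/n$ at the same time. This is why bounded and unbounded $f$ need no separate treatment.

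REMARK 3.2. Relation (5) only requires the $X_n$ to be adapted and identically distributed. Any further use of (1) is confined to Lemma 2.1, and thus to (6). Some further assumption is necessary, even if $a_n(f)$ is known to converge. In fact, Elton (1981) shows that every centered integrable law outside $L\log L$ is the common law of a martingale difference sequence whose averages diverge a.s.

REMARK 3.3. The first claim of Lemma 2.1 is in BPR. The second replaces their computation of the limit of the truncated predictive means, and is a variant of the argument for Theorem 2 of Blackwell and Dubins (1962). Inequality (4) takes the place of Kolmogorov's bound on truncated variances, and the increments of $T_n$ take the place of the summation by parts in the Kronecker lemma. Normalizing a growing positive process so as to get a finite nonzero limit is a familiar device for branching processes; see Kesten and Stigum (1966). Predictable weights are standard in calibration; see Dawid (1982). What appears to be new is the derivation of the SLLN from the Doob decomposition of $\log S_n$.

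## REFERENCES

BATTISTON, M. and CAPPELLO, L. (2026). Limit theorems for almost conditionally identically distributed random variables. arXiv:2611.28967.

BERTI, P., PRATELLI, L. and RIGO, P. (2004). Limit theorems for a class of identically distributed random variables. *Ann. Probab.* **32** 2029–2052.

BLACKWELL, D. and DUBINS, L. (1962). Merging of opinions with increasing information. *Ann. Math. Statist.* **33** 882–886.

CURIEN, N. (2022). Yet another proof of the strong law of large numbers. *Amer. Math. Monthly* **129** 972–974.

DAWID, A. P. (1982). The well-calibrated Bayesian. *J. Amer. Statist. Assoc.* **77** 605–610.

DISKIN, S. and KIREEVA, A. (2026). On shared responsibility, fish, and the strong law of large numbers. arXiv:2611.15294.

ELTON, J. (1981). A law of large numbers for identically distributed martingale differences. *Ann. Probab.* **9** 405–412.

ETEMADI, N. (1981). An elementary proof of the strong law of large numbers. *Z. Wahrsch. Verw. Gebiete* **55** 119–122.

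FORTINI, S., PETRONE, S. and SPORYSHEVA, P. (2018). On a notion of partially conditionally identically distributed sequences. *Stochastic Process. Appl.* **128** 819–846.

KALLENBERG, O. (1988). Spreading and predictable sampling in exchangeable sequences and processes. *Ann. Probab.* **16** 508–534.

KESTEN, H. and STIGUM, B. P. (1966). A limit theorem for multidimensional Galton–Watson processes. *Ann. Math. Statist.* **37** 1211–1223.

WILLIAMS, D. (1991). *Probability with Martingales.* Cambridge Univ. Press.
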